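\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\so}{\mathfrak{so}}
\begin{document}

\title{Complete family of Maxwell like algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the ways of closing Maxwell like algebras, for any number of generators and in any dimension $d\geq 3$. Each closing is labelled by one polynomial, whose roots split the algebra into an explicit direct sum. We prove that these are exactly the real Lie algebras that contract to $\fB_m$, and we determine all contractions between them and their second adjoint cohomology. The same polynomial decouples the associated Chern-Simons gravity action and fixes its matter-free solutions.
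\end{abstract}

\section{Introduction}

A Lie algebra can usually be reached by contraction from several different starting points. The Poincar\'e algebra, for instance, is a limit of both the AdS and the dS algebras. For the Maxwell algebra \cite{BCR,Schrader} the possibilities were worked out by Gomis, Kamimura and Lukierski \cite{GKL}. In $d\geq4$ there is a single deformation parameter, and its sign selects either the AdS$\oplus$Lorentz algebra of Ref.~\cite{Soroka} or dS$\oplus$Lorentz. A second parameter appears in $d=3$.

Expansion methods \cite{AIPV,Sexp} place the Poincar\'e and Maxwell algebras at the beginning of an infinite sequence $\fB_m$, used in Chern-Simons (CS) gravity \cite{EHTZ,GRCS}, and provide a second sequence $\fC_m$ that contracts to it \cite{SS}. Concha, Durka, Merino and Rodr\'{\i}guez \cite{CDMR} noticed that the commutators common to $\fB_m$ and $\fC_m$ admit a third closing, $\fD_m=AdS\oplus\fB_{m-2}$, with the same contraction. Durka \cite{Durka} then listed the $\lfloor (m+1)/2\rfloor$ closings obtained by completing the semigroup table. More general resonant algebras with few generators were enumerated in Refs.~\cite{Durka,DG}, and some direct sum isomorphisms among them were recently found in $d=3$ \cite{DMP}. In these constructions a product of two semigroup elements is a single element, which the Jacobi identities do not require. In a parallel development, $\fB_m$ and AdS were recognized as quotients of an infinite-dimensional algebra Poincar\'e$_\infty$ \cite{GKP,GKRS}, and Ref.~\cite{GKRS} raised the question of further examples. To our knowledge, neither the closings nor the deformations of $\fB_m$ have been classified for $m>4$.

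In this paper we solve both problems for every $m\geq3$ and $d\geq3$. We show that the closings form one family $\fM_F$, labelled by a polynomial $F$ of degree $m-1$, and that each is a direct sum of explicitly known blocks. For $d\geq4$ and $m=5,7,9,11$ this gives $9,21,48,98$ non-isomorphic algebras, where the semigroup tables give $3,4,5,6$. Infinitely many of the closings are not resonant expansions of AdS in any basis. Next, without assuming Lorentz covariance or a particular form of the limit, we prove that no other real Lie algebra contracts to $\fB_m$. We also obtain all contractions within the family and the cohomology $H^2(\fM_F,\fM_F)$. We finish with the CS gravity theories in odd dimensions.

\section{Maxwell algebras}

We work with real Lie algebras and $\eta_{ab}=\mathrm{diag}(-,+,\ldots,+)$. The Lorentz algebra $\fh=\so(d-1,1)$ is simple for all $d\geq3$, and $V$ denotes its vector representation. Let $\tilde J_{ab},\tilde P_a$ be the AdS generators, with $[\tilde P_a,\tilde P_b]=\tilde J_{ab}$. The algebra $\fP=\text{Poincar\'e}_\infty$ is spanned by
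\begin{equation}
Z^{(i)}_{ab}=t^{2i}\tilde J_{ab}\,,\qquad R^{(j)}_a=t^{2j+1}\tilde P_a\,,\qquad i,j\geq0\,,
\end{equation}
and the exponent of $t$ is called the level. We write $J=Z^{(0)}$, $P=R^{(0)}$, $Z=Z^{(1)}$, $R=R^{(1)}$ and $s=t^2$. The commutators are
\begin{align}
[R^{(i)}_a,R^{(j)}_b]&=Z^{(i+j+1)}_{ab}\,,\notag\\
[Z^{(i)}_{ab},R^{(j)}_c]&=\eta_{bc}R^{(i+j)}_a-\eta_{ac}R^{(i+j)}_b\,,\label{comm}\\
[Z^{(i)}_{ab},Z^{(j)}_{ce}]&=\eta_{bc}Z^{(i+j)}_{ae}+\eta_{ae}Z^{(i+j)}_{bc}-\eta_{ac}Z^{(i+j)}_{be}-\eta_{be}Z^{(i+j)}_{ac}\,.\notag
\end{align}

For $m\geq3$ we put
\begin{equation}
N=m-1\,,\qquad n=\lfloor N/2\rfloor\,.
\end{equation}
The algebras $\fB_m$, $\fC_m$ and $\fD_m$ have as a basis the generators of level below $N$. They share those relations (\ref{comm}) whose total level is below $N$. We call \emph{any} Lie algebra with these two properties a \emph{closing of order $m$}. Nothing is assumed about its remaining commutators.

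Examples are produced by a monic real polynomial $F(t)$ of degree $N$ that is even or odd. It defines a monic polynomial $g(s)$ of degree $n$ and an ideal of $\fP$,
\begin{equation}
I_F=\begin{cases}
\mathrm{span}\{\,uJ_{ab},\ uP_a : u\in g\,\R[s]\,\}& \text{for } F=g(t^2)\,,\\
\mathrm{span}\{\,suJ_{ab},\ uP_a : u\in g\,\R[s]\,\}& \text{for } F=t\,g(t^2)\,.
\end{cases}\label{ideal}
\end{equation}
The quotient
\begin{equation}
\fM_F=\fP/I_F
\end{equation}
is a closing of order $m$. Its commutators are read off from (\ref{comm}) by reducing the powers of $t$ modulo $F$. The families of Ref.~\cite{Durka} correspond to
\begin{equation}
F=t^N\qquad\text{and}\qquad F=t^N-t^\rho\,,\quad 0\leq\rho\leq N-2\,,\quad \rho\equiv N \ (\mathrm{mod}\ 2)\,.\label{cyclic}
\end{equation}
The first choice is $\fB_m$, the smallest $\rho$ gives $\fC_m$, and $\rho=N-2$ gives $\fD_m$ for $m>4$. It is convenient to set $\fB_1=0$ and $\fB_2=\fh$.

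Three dimensions allow more. There $\so(2,2)=\fh\oplus\fh$, with $\tilde J$ diagonal and $\tilde P$ antidiagonal, and the projection on the first copy identifies $\fP$ with $\fh\otimes\R[t]$. Hence $\fM_F=\fh\otimes\R[t]/(F)$ makes sense for every $F$. We call a monic real polynomial \emph{admissible} if it is even or odd when $d\geq4$, with no restriction when $d=3$.

\section{General Maxwell like algebras}

The first case beyond the Maxwell algebra already shows what the semigroup tables miss. For $m=5$ and $F=t^4-\alpha t^2-\beta$, the commutators that are not shared read
\begin{align}
[R_a,P_b]&=\hat Z_{ab}\,,\qquad [R_a,R_b]=\alpha\hat Z_{ab}+\beta Z_{ab}\,,\notag\\
[Z_{ab},R_c]&=\eta_{bc}(\alpha R_a+\beta P_a)-\eta_{ac}(\alpha R_b+\beta P_b)\,,\label{m5}\\
[Z_{ab},Z_{ce}]&=\eta_{bc}\hat Z_{ae}+\eta_{ae}\hat Z_{bc}-\eta_{ac}\hat Z_{be}-\eta_{be}\hat Z_{ac}\,,\notag
\end{align}
where $\hat Z_{ab}=\alpha Z_{ab}+\beta J_{ab}$. The algebras $\fB_5$, $\fC_5$ and $\fD_5$ are the three points $(\alpha,\beta)=(0,0)$, $(0,1)$ and $(1,0)$ of a whole plane. We now show that there is nothing beyond the family $\fM_F$. In particular, no closing uses the $\epsilon$ tensor when $d\geq4$.

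\subsection{Two commutators determine the others}

Let $\fa$ be a Lie algebra that contains the Lorentz generators $J_{ab}$ and a vector $P_a$. Suppose that, for some elements $R_a$,
\begin{equation}
[P_a,P_b]=Z_{ab}\,,\qquad [Z_{ab},P_c]=\eta_{bc}R_a-\eta_{ac}R_b\,,\label{serre}
\end{equation}
where the first equation just defines $Z_{ab}$. We claim that \emph{there is a unique homomorphism $\fP\to\fa$ that fixes $J$ and $P$}. This is a version of the Serre presentation of affine algebras \cite{GK}, whose link with $\fP$ was pointed out in Ref.~\cite{GKP}. We give a direct proof that covers all $d\geq3$ at once.

We construct the generators level by level, so that (\ref{comm}) holds up to that total level. Each new generator is a Lorentz contraction of brackets of earlier ones, so its commutator with $J$ is automatically correct. Levels up to three are given by (\ref{serre}). To verify the remaining identities we may complexify and take $\eta_{ab}=\delta_{ab}$. There is no summation over repeated indices, and every identity obtained holds in all orthonormal frames.

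\emph{Level $2k$ with $k\geq2$.} Put $X^j_{ab}=[R^{(k-1-j)}_a,R^{(j)}_b]$ for $0\leq j\leq k-1$, so that $X^j_{ab}=-X^{k-1-j}_{ba}$. For $1\leq l\leq k-1$, writing $Z^{(k-l)}_{ce}=[R^{(k-1-l)}_c,P_e]$ and using the Jacobi identity gives
\begin{equation}
[Z^{(l)}_{ab},Z^{(k-l)}_{ce}]=\delta_{bc}X^0_{ae}-\delta_{ac}X^0_{be}+\delta_{be}X^l_{ca}-\delta_{ae}X^l_{cb}\,.\label{even}
\end{equation}
For $(c,e)=(a,b)$ with $a\neq b$ the right-hand side is $X^l_{aa}-X^0_{bb}$, while the left-hand side changes sign under $l\to k-l$. Since $X^{k-l}_{aa}=-X^{l-1}_{aa}$, we obtain
\begin{equation}
X^l_{aa}-X^{l-1}_{aa}=2X^0_{bb}\,,\qquad a\neq b\,.\label{step}
\end{equation}
Summing over $l$ gives $X^0_{aa}=-(k-1)X^0_{bb}$. At least three index values are available, so all the $X^0_{aa}$ coincide, and therefore vanish. By (\ref{step}) all the $X^j_{aa}$ vanish. As this holds in every frame, $X^j_{ab}$ is antisymmetric. Taking $c=e=b\neq a$ in (\ref{even}) now gives $X^l_{ab}=X^0_{ab}$. We call this common value $Z^{(k)}_{ab}$, and (\ref{even}) becomes the last line of (\ref{comm}).

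\emph{Level $2k+1$ with $k\geq2$.} Put $W^l_{ab,c}=[Z^{(l)}_{ab},R^{(k-l)}_c]$ for $1\leq l\leq k$. The Jacobi identity for $R^{(l-1)}_a,R^{(k-l)}_b,P_c$ is
\begin{equation}
W^k_{ab,c}+W^{k+1-l}_{bc,a}+W^l_{ca,b}=0\,.\label{oddA}
\end{equation}
For distinct $a,b,c$ and $1\leq l\leq k-1$, the Jacobi identity for $Z^{(l)}_{ab},Z_{bc},R^{(k-l-1)}_e$ gives, with $e=c$ and $e=b$ respectively,
\begin{equation}
W^{l+1}_{ac,c}=W^l_{ab,b}\,,\qquad W^{l+1}_{ac,b}=-W^l_{ab,c}-W^1_{bc,a}\,.\label{oddB}
\end{equation}
Setting $c=b$ in (\ref{oddA}) shows that $W^l_{ab,b}$ does not depend on $l$. By (\ref{oddB}) it does not depend on the choice of $b\neq a$ either, and we call it $R^{(k)}_a$. In a frame rotated by $\pi/4$ in the $bc$ plane, the equality $W^l_{ab,b}=W^l_{ac,c}$ becomes $W^l_{ab,c}+W^l_{ac,b}=0$. Thus $W^l_{ab,c}$ is totally antisymmetric on distinct indices. For such indices (\ref{oddB}) gives $W^l_{ab,c}=l\,W^1_{ab,c}$, and then (\ref{oddA}) gives $(2k+1)W^1_{ab,c}=0$. Altogether $W^l_{ab,c}=\delta_{bc}R^{(k)}_a-\delta_{ac}R^{(k)}_b$. This completes the induction. Uniqueness holds because $J$ and $P$ generate $\fP$.

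Condition (\ref{serre}) often needs no checking. We have $\Lambda^2V\otimes V=V\oplus\Lambda^3V\oplus H$, where $H$ consists of the traceless tensors of hook symmetry. The $\Lambda^3V$ part of $[Z_{ab},P_c]$ vanishes by the Jacobi identity, so (\ref{serre}) says that the $H$ part vanishes. The Lorentz Casimir takes the values $d-1$, $2(d-2)$ and $3(d-1)$ on $V$, $\Lambda^2V$ and $H$. The last value differs from the other two. Hence \emph{(\ref{serre}) is automatic whenever $\fa$, as an $\fh$-module, is a sum of copies of $V$ and $\Lambda^2V$.}

\subsection{All closings}

It remains to find the ideals $I\subset\fP$ of finite codimension. Let $d\geq4$. The module $V$ is absolutely irreducible and does not occur in $\Lambda^2V$. Therefore $I=I_{\rm even}\oplus I_{\rm odd}$, where $I_{\rm odd}$ is spanned by the $uP_a$ with $u$ in some subspace of $\R[s]$. Commuting $uP$ with $P$ gives $suJ$, and commuting once more gives $suP$. The subspace is thus an ideal $(g)$, with $g$ monic. Conversely, $X\in I_{\rm even}$ satisfies $[X,P_a]\in I_{\rm odd}$, and $\fh$ acts faithfully on $V$. This proves
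\begin{equation}
\fh\otimes(sg)\ \subset\ I_{\rm even}\ \subset\ \fh\otimes(g)\,.\label{sandwich}
\end{equation}
The quotient of the outer terms is the irreducible module $\fh$, so $I_{\rm even}$ equals one of them. These are the two cases of (\ref{ideal}). For $d=3$ the module $\fh$ is absolutely irreducible, so an ideal of $\fh\otimes\R[t]$ has the form $\fh\otimes U$ with $U$ an ideal of $\R[t]$.

A closing is generated by $J$ and $P$, and is a sum of copies of $V$ and $\Lambda^2V$. By Section 3.1 it is a quotient of $\fP$, with the generators of level below $N$ mapped to those of the same name. Its dimension fixes the degree of $F$. We have proved the following.

\medskip\noindent\textbf{(I)} \emph{Every finite-dimensional Lie algebra generated by $J_{ab}$ and $P_a$ and obeying (\ref{serre}) is one of the $\fM_F$. The closings of order $m$ are exactly the $\fM_F$ with $F$ admissible of degree $m-1$, and the commutators determine $F$.}

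\section{Direct sums and the $S$-expansion}

For a Lie algebra $\fq$ we denote by $\fq[p]=\fq\otimes\R[x]/(x^p)$ its Takiff algebra \cite{Takiff}, so that $\fq[1]=\fq$. Let $d\geq4$ and factorize
\begin{equation}
F=t^\rho\prod_i(t^2-a_i)^{p_i}\prod_j(t^2+b_j)^{q_j}\prod_l\big[(t^2-z_l)(t^2-\bar z_l)\big]^{r_l}\,,\label{factor}
\end{equation}
with distinct $a_i>0$, distinct $b_j>0$ and distinct $z_l$ in the upper half-plane.

The algebra $\fM_F$ is the part of $AdS\otimes\R[t]/(F)$ fixed by $t\to-t$, $\tilde P\to-\tilde P$. We use the Chinese remainder theorem, as is standard for current algebras (see e.g.\ Ref.~\cite{Yakimova}). It splits $\R[t]/(F)$ according to (\ref{factor}), and each factor is preserved by $t\to-t$. The factor $t^\rho$ gives $\fB_{\rho+1}$. Every other factor gives an algebra with generators $J,P$ and $[P_a,P_b]=sJ_{ab}$ over one of the rings
\begin{equation*}
\R[x]/(x^{p_i}),\ s=a_i+x\,;\qquad \R[x]/(x^{q_j}),\ s=-b_j+x\,;\qquad \C[x]/(x^{r_l}),\ s=z_l+x\,.
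\end{equation*}
The binomial series provides an invertible square root of $s$ in the first and third ring, and of $-s$ in the second. Dividing $P$ by it leaves $[P_a,P_b]=\pm J_{ab}$. With $AdS=\so(d-1,2)$ and $dS=\so(d,1)$, we find
\begin{equation}
\fM_F\cong\fB_{\rho+1}\oplus\bigoplus_i AdS[p_i]\oplus\bigoplus_j dS[q_j]\oplus\bigoplus_l\so(d+1,\C)[r_l]\,,\label{sum}
\end{equation}
where the last summands are regarded as real algebras.

Each nonzero summand has a simple Levi factor and is the ideal generated by it. The four possible Levi factors $\fh$, $AdS$, $dS$ and $\so(d+1,\C)$ are pairwise non-isomorphic. By the Levi-Malcev theorem, the list of simple ideals of a Levi subalgebra, each with the dimension of the ideal it generates, is an invariant of a Lie algebra. Hence the summands in (\ref{sum}) are invariants. Since $\rho\equiv N$ modulo 2 and $n=\lfloor\rho/2\rfloor+\sum p_i+\sum q_j+2\sum r_l$, we arrive at the classification.

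\medskip\noindent\textbf{(II)} \emph{For $d\geq4$ every closing is a direct sum (\ref{sum}). Two closings are isomorphic exactly when they have the same $\rho$ and the same three partitions $(p_i)$, $(q_j)$, $(r_l)$. The number $c_n$ of isomorphism classes of order $m$, with $n=\lfloor(m-1)/2\rfloor$, is given by}
\begin{equation}
\sum_{n\geq0}c_nx^n=\frac1{1-x}\prod_{j\geq1}\frac1{(1-x^j)^2(1-x^{2j})}=1+3x+9x^2+21x^3+48x^4+98x^5+\ldots
\end{equation}

For $d=3$ the same argument applied to $\fh\otimes\R[t]/(F)$ gives
\begin{equation}
\fM_F\cong\bigoplus_i\so(2,1)[p_i]\oplus\bigoplus_l\so(3,1)[r_l]\,.\label{sum3}
\end{equation}
Here $p_i$ and $r_l$ are the multiplicities of the real roots and of the conjugate pairs of roots of $F$. The two partitions form a complete invariant, so the classes are counted by the coefficient of $x^{m-1}$ in $\prod_j(1-x^j)^{-1}(1-x^{2j})^{-1}$. For $m=3,4,5,6$ this is $3,4,9,12$.

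The decomposition of Ref.~\cite{CDMR} is the case $F=t^{N-2}(t^2-1)$ of (\ref{sum}). More generally, the polynomial $t^\rho(t^{2j}-1)$ in (\ref{cyclic}) gives the sum of $\fB_{\rho+1}$, one AdS algebra, one dS algebra if $j$ is even, and $\lfloor(j-1)/2\rfloor$ copies of $\so(d+1,\C)$. For example, $\fC_5=AdS\oplus dS$ and $\fC_7=AdS\oplus\so(d+1,\C)$. So AdS is a direct summand of every $\fC_m$, although it is not visible in the usual basis.

Some closings outside (\ref{cyclic}), such as $AdS\oplus AdS$, occur in another basis among the resonant algebras of Ref.~\cite{Durka}. This cannot happen for all of them. Consider a resonant expansion of AdS by a finite abelian semigroup $S=S_0\cup S_1$, possibly $0_S$-reduced. If the only idempotent is the reduced zero, every element of $S$ is nilpotent, and so is the expanded algebra. Otherwise take an idempotent $\lambda_*$ that survives the reduction. It lies in $S_0$, being a square. Put $\chi(\lambda)=1$ if $\lambda_*\in\lambda S$, and $\chi(\lambda)=0$ otherwise. This function is multiplicative and vanishes on the reduced zero. Therefore $\lambda X\mapsto\chi(\lambda)X$ maps the expanded algebra onto $\fh$ or onto AdS. For $d\geq4$, a closing built only from $dS[q]$ and $\so(d+1,\C)[r]$ summands is not nilpotent and has neither quotient. It is thus not such an expansion in any basis. Examples exist for every odd $m$, and one is (\ref{m5}) with $(\alpha,\beta)=(0,-1)$.

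The nine algebras contained in (\ref{m5}) for $d\geq4$ are collected below. The last column is derived in the next section.
\begin{equation*}
\begin{tabular}{|l|l|c|}
\hline
Roots of $s^2-\alpha s-\beta$ & Algebra & $\dim H^2$\\ \hline
double zero & $\fB_5$ & 2\\ \hline
zero and positive & $\fD_5=$ Poincar\'e$\,\oplus\, AdS$ & 1\\ \hline
zero and negative & Poincar\'e$\,\oplus\, dS$ & 1\\ \hline
double positive & $AdS[2]$ & 1\\ \hline
double negative & $dS[2]$ & 1\\ \hline
distinct positive & $AdS\oplus AdS$ & 0\\ \hline
positive and negative & $\fC_5=AdS\oplus dS$ & 0\\ \hline
distinct negative & $dS\oplus dS$ & 0\\ \hline
non-real & $\so(d+1,\C)$ & 0\\ \hline
\end{tabular}
\end{equation*}

\section{Contractions and deformations}

We say that $\fa$ contracts to $\mathfrak b$ if the structure constants of $\fa$, taken along some sequence of bases, converge to those of $\mathfrak b$. This relation is transitive. It includes the In\"on\"u-Wigner contraction \cite{IW}, its generalizations, and the trivial case $\fa\cong\mathfrak b$.

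Rescaling the generators of level $k$ by $\mu^{-k}$ replaces $F(t)$ by $\mu^{-N}F(\mu t)$, which tends to $t^N$ as $\mu\to\infty$. So every closing contracts to $\fB_m$. For the converse we cannot assume that the limit respects Lorentz symmetry, or even that $\fa$ contains the Lorentz algebra.

\subsection{Algebras that contract to $\fB_m$}

Let $G$ be admissible of degree $N$, and let $E$ be the vector space underlying $\fM_G$. Take any sequence of Lie brackets $[\ ,\ ]_i$ on $E$ converging to the bracket of $\fM_G$. We show that for large $i$
\begin{equation}
(E,[\ ,\ ]_i)\cong\fM_{F_i}\,,\qquad\text{with $F_i$ admissible of degree $N$ and } F_i\to G\,.\label{near}
\end{equation}
We use Whitehead's lemmas: $H^1(\fh,U)=H^2(\fh,U)=0$ for every finite-dimensional $\fh$-module $U$.

First, the Lorentz subalgebra and its action persist. This is the stability theorem of Page and Richardson \cite{PR}, and we recall the argument. Let $\delta$ be the Chevalley-Eilenberg differential of $\fh$ with values in $E$, and let $Y$ be a complement to the cocycles in $\mathrm{Hom}(\Lambda^2\fh,E)$. For a linear map $\iota:\fh\to E$ put
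\begin{equation}
\Phi_i(\iota)(x,y)=[\iota x,\iota y]_i-\iota[x,y]\,.
\end{equation}
For the limiting bracket, the derivative of this expression at the inclusion is $\delta$, whose image is the space of cocycles. The implicit function theorem gives maps $\iota_i$, tending to the inclusion, with $\Phi_i(\iota_i)\in Y$. The Jacobi identities imply $\delta_i\Phi_i(\iota_i)=0$, where $\delta_i$ is defined like $\delta$ but with $x$ acting as $[\iota_ix,\cdot\,]_i$. Since $\delta$ is injective on $Y$ and $\delta_i\to\delta$, we get $\Phi_i(\iota_i)=0$ for large $i$. Thus $\iota_i$ embeds $\fh$ and turns $E$ into an $\fh$-module $E_i$.

The projection of $\mathrm{Hom}(E,E_i)$ onto the invariants is the spectral projection of the Casimir for the eigenvalue zero. The nonzero Casimir eigenvalues of finite-dimensional modules are bounded away from zero, so these projections converge. Applying them to the identity gives intertwiners $U_i:E\to E_i$ with $U_i\to1$.

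For large $i$, then, $E_i$ is a sum of copies of $V$ and $\Lambda^2V$, and $U_iP_a$ is a vector in it. Section 3.1 provides a homomorphism $\pi_i:\fP\to(E,[\ ,\ ]_i)$ with $J\mapsto\iota_iJ$ and $P\mapsto U_iP$. Every generator of $\fP$ is a fixed combination of iterated brackets of $J$ and $P$, so its image under $\pi_i$ converges to its image in $\fM_G$. The images of the generators of level below $N$ are therefore a basis for large $i$. Hence the algebra is a closing, and by (I) it is some $\fM_{F_i}$. The coefficients of $F_i$ are read from the expansion of the level $N$ generators in this basis, so they converge to those of $G$. This proves (\ref{near}), and with $G=t^N$ we conclude:

\medskip\noindent\textbf{(III)} \emph{For $d\geq3$ and $m\geq3$, a real Lie algebra contracts to $\fB_m$ if and only if it is isomorphic to a closing of order $m$. The complete list is (\ref{sum}) for $d\geq4$ and (\ref{sum3}) for $d=3$.}

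\medskip
Equation (\ref{near}) also orders the family. The structure constants of $\fM_F$ depend continuously on $F$, so a collision of roots is a contraction. For $d\geq4$ the roots of $g$ can collide with roots of the same kind, a conjugate pair can reach the real axis, and a real root can reach zero. These three possibilities give
\begin{align}
&\fq[p]\oplus\fq[q]\to\fq[p+q]\,,&&\fq=AdS,\ dS,\ \so(d+1,\C)\,,\notag\\
&\so(d+1,\C)[r]\to\fq[2r]\,,&&\fq=AdS,\ dS\,,\label{moves}\\
&\fB_k\oplus\fq[p]\to\fB_{k+2p}\,,&&\fq=AdS,\ dS\,,\quad k\geq1\,.\notag
\end{align}

Conversely, suppose that $\fa$ contracts to $\fM_G$. By (\ref{near}), $\fa\cong\fM_F$ with $F$ as close to $G$ as we like. In the variable $s$, the roots of $F$ then form small clusters around those of $G$. A cluster at a non-real root contains only non-real roots. A cluster at a nonzero real root contains real roots of the same sign and conjugate pairs, and a cluster at zero may contain roots of any kind. In each case the moves (\ref{moves}) merge the summands of the cluster into the corresponding summand of $\fM_G$. The argument for $d=3$ is the same, with the roots taken in the variable $t$.

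\medskip\noindent\textbf{(IV)} \emph{A real Lie algebra contracts to $\fM_G$ if and only if it is isomorphic to a closing from which $\fM_G$ is reached by a chain of moves on the summands. For $d\geq4$ the moves are (\ref{moves}). For $d=3$ they are $\fq[p]\oplus\fq[q]\to\fq[p+q]$, with $\fq=\so(2,1)$ or $\so(3,1)$, and $\so(3,1)[r]\to\so(2,1)[2r]$.}

\medskip
In particular, the three families of Ref.~\cite{CDMR} lie on one chain, $\fC_m\to\fD_m\to\fB_m$.

\subsection{Infinitesimal deformations}

Let $K=\R[\varepsilon]/(\varepsilon^2)$. A 2-cocycle $c$ of $\fM_F$ with adjoint values defines a Lie bracket $[\ ,\ ]+\varepsilon c$ on $\fM_F\otimes K$. By Whitehead's second lemma we can subtract a coboundary so that $c(\fh,\fh)=0$. Then $x\mapsto c(x,\cdot)$ is a 1-cocycle of $\fh$ in $\mathrm{Hom}(\fM_F/\fh,\fM_F)$. By the first lemma we can further arrange that $c(\fh,\cdot)=0$.

The Lorentz action is now undeformed. Section 3.1 gives a $K$-linear homomorphism from $\fP\otimes K$ to the deformed algebra. Modulo $\varepsilon$ it is the usual projection, so the generators of level below $N$ map to a $K$-basis.

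For $d\geq4$, Schur's lemma expresses the image of $R^{(n)}$ as a $K$-combination of the $R^{(j)}$ with $j<n$. This defines a monic polynomial $g_\varepsilon\in K[s]$ that generates the odd part of the kernel. The inclusions (\ref{sandwich}) hold for $g_\varepsilon$ by the same argument as before, and counting dimensions shows that the appropriate one is an equality. For $d=3$ we apply Schur's lemma directly to the generators of level $N$. In both cases the deformed algebra is $\fM_{F+\varepsilon F_1}$, where $\deg F_1<N$ and $F_1$ has the parity of $F$ if $d\geq4$. So the linear map $F_1\mapsto[c]$ is onto $H^2(\fM_F,\fM_F)$.

Suppose that $F_1$ gives a trivial deformation, with trivializing map $1+\varepsilon\phi$. Since the cocycle vanishes on $\fh$, the restriction $\phi|_\fh$ is a 1-cocycle, and we remove it by an inner derivation. Then $\phi$ commutes with $\fh$. By Schur's lemma, $1+\varepsilon\phi$ acts on $J$ and $P$, and hence everywhere, as a substitution $t\to t+\varepsilon\xi(t)$. Here $\xi$ is an odd polynomial for $d\geq4$ and an arbitrary one for $d=3$. Conversely, every such substitution gives a trivial deformation. The trivial $F_1$ are therefore the remainders of $\xi F'$ modulo $F$.

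For $d\geq4$ write $\xi=t\,u(s)$. If $F=g(t^2)$ then $\xi F'=2usg'$, and if $F=tg(t^2)$ then $\xi F'\equiv2tusg'$ modulo $F$. This gives the cohomology.

\medskip\noindent\textbf{(V)} \emph{For every admissible $F$,}
\begin{equation}
H^2(\fM_F,\fM_F)\cong\begin{cases}\R[s]/(g,\,sg')&\text{for } d\geq4\,,\\ \R[t]/(F,\,F')&\text{for } d=3\,.\end{cases}
\end{equation}
\emph{Every class is tangent to the family $\fM_F$, so no infinitesimal deformation is obstructed. In particular,}
\begin{equation}
\dim H^2(\fB_m,\fB_m)=\begin{cases}\lfloor(m-1)/2\rfloor&\text{for } d\geq4\,,\\ m-2&\text{for } d=3\,.\end{cases}
\end{equation}

For $d\geq4$ the dimension is $n$ minus the number of distinct nonzero complex roots of $g$. It equals $n-1$ for $\fD_m$, and it vanishes exactly for the semisimple closings. At $m=4$ we recover the one and two parameters found in Ref.~\cite{GKL}. The $d=3$ algebras and the Takiff summands are untwisted current algebras, whose low-degree cohomology has been studied in general \cite{Zus}.

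\section{Gravity theories based on $\fM_F$ algebras}

Let $d=2\nu+1\geq5$, and set the length parameter $\ell$ to one. We collect the gauge fields into polynomials,
\begin{equation}
A=\tfrac12\,\omega^{ab}(s)J_{ab}+e^a(s)P_a\,,\qquad \omega(s)=\omega+sk^{(1)}+\ldots\,,\qquad e(s)=e+sh^{(1)}+\ldots
\end{equation}
The components of the curvature are $\mathcal F^{ab}=\mathfrak R^{ab}(s)+s\,e^a(s)e^b(s)$ and $T^a(s)$, where $\mathfrak R(s)$ and $T(s)$ are the usual curvature and torsion built from $\omega(s)$ and $e(s)$.

The AdS tensor $\langle J_{a_1a_2}\cdots J_{a_{d-2}a_{d-1}}P_{a_d}\rangle=\epsilon_{a_1\ldots a_d}$ extends to an invariant tensor on $\fP$ with values in $\R[s]$. Since $I_F\subset g\fP$, every linear form on $\R[s]/(g)$ turns it into a real invariant tensor on $\fM_F$. Such a form can be written as $u\mapsto\sum\mathrm{Res}\,(uw/g)$, with a unique polynomial $w$ of degree below $n$. The coefficients of $w$ are the coupling constants, and for the families (\ref{cyclic}) we recover the $\epsilon$ tensors of the $S$-expansion. Applying this form to the AdS Lagrangian \cite{Cham} gives, up to normalization and an exact term,
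\begin{equation}
\mathcal L_{\fM_F}=\sum_{g(s_0)=0}\ \underset{s=s_0}{\mathrm{Res}}\ \frac{w(s)}{g(s)}\sum_{k=0}^{\nu}\binom{\nu}{k}\frac{s^k}{2k+1}\ \epsilon\,\mathfrak R(s)^{\nu-k}e(s)^{2k+1}\,.\label{CS}
\end{equation}
A root of multiplicity $p$ involves only the first $p$ Taylor coefficients of the fields at that root. These are independent variables, apart from complex conjugation, so the action decouples along the summands of (\ref{sum}). This extends the splitting $\mathcal L_{AdS}+\mathcal L_{\fB_{m-2}}$ of Ref.~\cite{CDMR} to every closing.

Assume $w\neq0$ and let $\hat g=g/\gcd(g,w)$, which has positive degree. The residues of $uwX/g$ sum to zero for all $u$ exactly when $\hat g$ divides $X$. The field equations are therefore
\begin{equation}
\epsilon_a\,\mathcal F^{\nu}\equiv0\,,\qquad\epsilon_{ab}\,\mathcal F^{\nu-1}T\equiv0\qquad(\mathrm{mod}\ \hat g)\,,
\end{equation}
where only the free indices are shown.

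Now switch off $k^{(i)}$ and $h^{(j)}$, and take $e$ invertible and torsion-free. The second equation holds identically. The form $\epsilon_a(\mathfrak R+s\,ee)^\nu$ is dual to a matrix polynomial $\mathcal E^a{}_b(s)=s^\nu\delta^a_b+\ldots$, whose coefficients are multiples of the Lovelock tensors. Thus \emph{a matter-free metric is a solution if and only if $\hat g(s)$ divides every entry of $\mathcal E^a{}_b(s)$.} Extra conditions of this kind were met for particular algebras in Refs.~\cite{EHTZ,PL}.

The criterion has three consequences. First, there are no such solutions if $\deg\hat g>\nu$. Second, constant curvature $\mathfrak R^{ab}=-s_0e^ae^b$ gives $\mathcal E^a{}_b=(s-s_0)^\nu\delta^a_b$, so it is a solution exactly when $\hat g=(s-s_0)^p$ with $p\leq\nu$. For generic couplings $\hat g=g$. A matter-free (A)dS vacuum then singles out the Takiff closings $AdS[n]$ and $dS[n]$ with $n\leq\nu$, with a Lorentz summand added for even $m$. For $n\geq2$ none of them belongs to the families (\ref{cyclic}).

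Third, consider the metric $-f\,d\tau^2+dr^2/f+r^2d\Omega^2$ with $f=1-r^2\psi(r)$. Its spatial curvatures are $\mathfrak R^{ij}=\psi\,e^ie^j$ and $\mathfrak R^{ri}=(\psi+r\psi'/2)\,e^re^i$, so that
\begin{equation}
\mathcal E^\tau{}_\tau(s)=(s+\psi)^{\nu-1}\big(s+\psi+\tfrac12r\psi'\big)\,.
\end{equation}
The Schwarzschild-Tangherlini solution, with any cosmological constant, has $\psi=\psi_0+Mr^{-2\nu}$. The roots of $\mathcal E^\tau{}_\tau$ are then $-\psi_0-Mr^{-2\nu}$ and $-\psi_0+(\nu-1)Mr^{-2\nu}$. For $M\neq0$ both vary with $r$, whereas the roots of $\hat g$ are constant. Hence no closing and no nonzero choice of couplings in (\ref{CS}) has General Relativity as its exact matter-free sector. This statement concerns fixed couplings, and not the limit $\ell\to0$ of Ref.~\cite{GRCS}, in which part of the action is discarded.

\section{Conclusion}

The freedom in closing a Maxwell like algebra is exactly the choice of one polynomial. Its roots give the direct sum decomposition, their collisions give all the contractions, and its coefficients account for all the deformations. The families $\fB_m$, $\fC_m$ and $\fD_m$ are three such choices, while the number of inequivalent ones grows faster than any power of $m$. The search for further real Lie algebras that contract to $\fB_m$ is thereby complete for $d\geq3$.

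Our classification does not cover $d=2$, where the Lorentz algebra is abelian, or the resonant algebras that are not generated by $J_{ab}$ and $P_a$. It would be interesting to find its analogue for Maxwell superalgebras, and to study the Takiff closings with the extra fields turned on.

\end{document}
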